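# Transition times of queue-based random-access networks on arbitrary bipartite graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study networks in which each node holds a queue, switches off at unit rate, and, if no neighbor is on, switches on at a rate that grows like a power of its queue length. The interference graph is any bipartite graph, and the two sides have arbitrary exponents. For initial queues of order $r$, the time needed to pass from one side to the other is governed by an explicit barrier $\Gamma$.

If $\Gamma<1$, this time has a phase-type limit law on scale $r^\Gamma$. If $\Gamma=1$ and the queues of the second side do not empty first, it has a time-changed phase-type limit law on scale $r$, for all but finitely many ratios of the exponents. If $\Gamma>1$, it is asymptotically at least the draining time of the first side. We give sufficient conditions for equality and show that equality can fail. Complete bipartite graphs are settled for all exponents.

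*Keywords:* random-access networks, metastability, transition time, spanning trees.

## 1. Introduction

Earlier work is reviewed in Section 1.1 and the model is defined in Section 1.2. The results are stated in Section 1.3 and discussed in Section 1.4.

### 1.1 Motivation and background

In a queue-based random-access protocol, a transmitter competes for the channel with an intensity that increases with its backlog. If the interference graph is bipartite, with sides $U$ and $V$, and the backlogs are large, then $U$ can hold the channel for a long time. The transition time $\tau$ is the time it takes $V$ to take over.

Borst, den Hollander, Nardi and Sfragara [1] determined the asymptotics of $\tau$ on *complete* bipartite graphs when $V$ is the more aggressive side. For queues of order $r$ and activation rates of order $r^{\beta_U}$ in $U$, they found three limit laws, according to the sign of $\beta_U(|U|-1)-1$. They proposed general graphs as an open problem. The two closest extensions are the following.

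- The same authors [2] treat arbitrary bipartite graphs when the exponent in $V$ satisfies $\beta_V>\beta_U+1$. A node of $V$ that has activated then keeps its neighbors off, and the transition splits into transitions on stars.
- Borst, den Hollander, Nardi and Taati [3] allow $\beta_V>\beta_U$, but replace the queues by deterministic functions. For non-complete graphs they also assume an isoperimetric property and a bound on the depth of intermediate wells. Their work rests on the fixed-rate theory of [4]; see also [5].

When $\beta_V\le\beta_U+1$, active nodes of $V$ can be dislodged and may have to cooperate. The network can rest in intermediate configurations for times comparable to $\tau$, during which queues on the same side drift apart. The averaging principle of Castiel [6] requires fast mixing and does not apply. Without fast mixing, fluid limits can be random [7].

We treat the queue-based model without any ordering of the exponents and without isoperimetric hypotheses.

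### 1.2 Mathematical model

**Definition 1.1 (Network).** Let $G$ be a finite bipartite graph with nonempty sides $U,V$ and no isolated nodes. A *configuration* is an independent set $x$, with indicator $(x_i)$. Its elements are called active. Put $u=U$ and $v=V$. The parameters $\rho_i,\gamma_i,g_i,B_i,\beta_i$ below take one value on $U$ and one on $V$.

Packets with independent exponential sizes arrive according to independent Poisson processes, bringing mean work $\rho_i\in(0,c)$ per unit time to node $i$. An active node drains its queue $Q_i$ at speed $c$. It deactivates at rate 1, and also when its queue empties. An inactive node without active neighbors activates at rate $g_i(Q_i)$. Here $g_i$ is continuous and non-decreasing, $g_i(0)=0$, and
$$g_i(z)\sim B_iz^{\beta_i}\quad(z\to\infty),\qquad B_i,\beta_i>0 .$$
The configuration $X(t)$ starts from $X(0)=u$, with $Q_i(0)=\gamma_ir$ and $\gamma_i>0$. The *transition time* is $\tau=\inf\{t:X(t)=v\}$. Limits are taken as $r\to\infty$.

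Write
$$t_U=\frac{\gamma_U}{c-\rho_U},\quad t_V=\frac{\gamma_V}{c-\rho_V},\quad q_U^*(t)=\gamma_U-(c-\rho_U)t,\quad q_V^*(t)=\gamma_V+\rho_Vt .$$
Group the nodes of $U$ into *classes* with identical neighborhoods, and let $\kappa$ be the number of classes. Order the configurations by setting $x\le y$ if $x\cap U\supseteq y\cap U$ and $x\cap V\subseteq y\cap V$. Thus $u$ is the least configuration and $v$ the greatest.

**Definition 1.2 (Barrier).** Let $H(x)=-\sum_i\beta_ix_i$. Join configurations $x$ and $x+i:=x\cup\{i\}$, $i\notin x$, by an *ordinary edge* of height $H(x+i)$. Let $\Phi(x,y)$ be the least possible maximal height of an ordinary path from $x$ to $y$, with $\Phi(x,x)=-\infty$. Put
$$\Gamma=\max_{x\ne v}\,[\Phi(x,v)-H(x)],\qquad \sigma=\min(\Gamma,1).$$
Taking $x=u$ shows that $\Gamma\ge0$. Call $x$ *locked* if $H(y)>H(x)$ for all $y<x$.

**Definition 1.3 (Minimal trees).** For each $x\neq v$, add a *ghost edge* from $x$ to $v$ of height $H(x)+\sigma$. A *minimal tree* is a spanning tree of the resulting graph with least total height. The *exit* of $x$ in a tree is $y$ if the tree path from $x$ to $v$ ends with the ghost edge of $y$, and is $v$ otherwise. Let $\mathcal R$ be the set of $y\ne v$ that are the exit of $u$ in some minimal tree.

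The set $\mathcal R$ will consist of the configurations seen on time scale $r^\sigma$ before $\tau$. For $\Gamma\ge1$ we use two hypotheses.

- **(A1)** $t_V>t_U$, or $\mathcal R=\{u\}$.
- **(A2)** Every $x\in\mathcal R$ is locked.

The inequality $t_V>t_U$ is also assumed in [2]. Call the exponents *non-resonant* if $\beta_V/\beta_U\ne l/k$ for all integers $1\le l\le2|U|$ and $1\le k\le2|V|$.

**Proposition 1.4 (Validity of the hypotheses).** Let $\Gamma\geq1$. Then (A2) holds if the exponents are non-resonant, and also if $\beta_V>\beta_U+1$. On complete bipartite graphs, (A1) and (A2) always hold.

### 1.3 Main theorems

A *phase-type* variable is the absorption time of a finite Markov chain.

**Theorem 1.5 (Trichotomy).** Let $G$ and $\beta_U,\beta_V>0$ be arbitrary.

**(I)** If $\Gamma<1$, then $\tau/r^\Gamma$ converges in law to a phase-type variable with values in $(0,\infty)$.

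**(II)** If $\Gamma=1$ and (A1), (A2) hold, then $\tau/r$ converges in law to a variable with values in $(0,t_U)$. It is the absorption time of a time-inhomogeneous Markov chain on $\mathcal R\cup\{v\}$ that only jumps upwards.

**(III)** If $\Gamma>1$, then $\mathbb P(\tau\le tr)\to0$ for all $t<t_U$. If moreover (A1), (A2) hold, and either $\kappa\rho_U<c$ or $\beta_V>\beta_U+1$, then $\tau/r\to t_U$ in probability.

If $\kappa\rho_U<c$, the means converge in each of these limit statements, and $\mathbb E\tau\asymp r^\sigma$ holds even without (A1), (A2).

For non-resonant exponents there are unique integers $|l|\le|U|$ and $|k|\le|V|$ with $\Gamma=l\beta_U-k\beta_V$. For $\Gamma\le1$, let $\xi$ be the phase-type variable with
$$\mathbb E e^{-s\xi}=\frac{\sum_{\mathfrak t:\ \text{the exit of }u\text{ is }v}s^{\operatorname{gh}(\mathfrak t)}}{\sum_{\mathfrak t}s^{\operatorname{gh}(\mathfrak t)}} .\tag{1.1}$$
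The sums run over minimal trees, and $\operatorname{gh}$ counts ghost edges.

**Theorem 1.6 (Limit law).** Let the exponents be non-resonant, and put
$$\psi(t)=\frac{\big(B_V\,q_V^*(t)^{\beta_V}\big)^k}{\big(B_U\,q_U^*(t)^{\beta_U}\big)^l}.$$
If $\Gamma<1$, then $\tau/r^\Gamma$ converges in law to $\xi/\psi(0)$. If $\Gamma=1$ and (A1) holds, then
$$\mathbb P(\tau>tr)\to\mathbb P\Big(\xi>\int_0^t\psi(s)\,ds\Big),\qquad 0\le t<t_U .$$

**Corollary 1.7 (Complete bipartite graphs).** Let $G$ be complete bipartite, with $|U|=m$ and $|V|=n$, and let the exponents be arbitrary. Then $\Gamma=m\beta_U-\min(\beta_U,\beta_V)$. With $\lambda_i=B_i(rq_i^*(t))^{\beta_i}$, put
$$\nu(t)=\lim_{r\to\infty}\frac{r^\Gamma}{\lambda_U^{m}}\Big(\frac1{m\lambda_U}+\frac1{n\lambda_V}\Big)^{-1},\qquad t<t_U.$$

- If $\Gamma<1$, then $\tau/r^\Gamma$ is asymptotically exponential with rate $\nu(0)$.
- If $\Gamma=1$, then $\mathbb P(\tau>tr)\to\exp(-\int_0^t\nu)$ for $t<t_U$.
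- If $\Gamma>1$, then $\tau/r\to t_U$ in probability.

In all three cases the means converge.

**Theorem 1.8 (Failure of the deterministic limit).** There is a connected graph on seven nodes such that, for $\beta_U=1$, $\beta_V=2$ and any remaining parameters with $t_V>t_U$, we have $\Gamma=2$ and
$$\liminf_{r\to\infty}\mathbb P\big(\tau>(t_U+\varepsilon)r\big)>0\quad\text{for some }\varepsilon>0 .$$

### 1.4 Discussion and outline

**Theorems.** For $\beta_V>\beta_U$, Corollary 1.7 returns the laws of [1]. For $\beta_V<\beta_U$, the critical line moves to $m\beta_U-\beta_V=1$, and the law depends on the queues in $V$.

By Proposition 1.4, Theorem 1.5 gives convergence in law throughout the range of [2]. Parts (I) and (II) extend this to all exponents, apart from finitely many ratios in (II). Theorem 1.8 shows that (A2) cannot be dropped from (III), and that $\beta_V>\beta_U+1$ cannot be weakened to $\beta_V\ge\beta_U+1$ as a hypothesis replacing it. Without (A2), Proposition 3.1 still identifies the limit law of $\tau/r$ on $[0,t_U)$.

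**Interpretation.** Under (A2), the queues do drift apart, but only at nodes whose state is already locked. Those nodes do not affect later jump rates. Hence the deterministic queues $q_U^*,q_V^*$ give the correct law on every graph. The variable $\xi$ is the limit law of the rescaled transition time for fixed rates $r^{\beta_U},r^{\beta_V}$, so fixed-rate computations such as those in [4] transfer directly to the queue-based model.

**Proofs.** The order and the monotone coupling come from [4], and the sandwich argument for (I) follows [1]. The use of resolvents is inspired by Landim, Marcondes and Seo [8]. Reduced chains and tree formulas for fixed rates are classical [9, 10, 11, 12]; we derive the version we need. The main additional steps are a monotone test function for the queue-based model, a locality property of minimal trees, and a drift estimate near empty queues.

**Open problems.** We do not know whether (III) holds for all non-resonant exponents when $\kappa\rho_U\ge c$ and $\beta_V\le\beta_U+1$. For $\kappa\rho_U\ge c$ we make no claim about means. Unlike [1], we assume that $g_V$ is asymptotically a power.

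**Outline.** Section 2 studies fixed rates, Section 3 restores the queues, and Section 4 proves the theorems. Appendix A contains the tree arguments and Appendix B the drift estimates. Constants $C$ do not depend on $r$.

## 2. The frozen model

### 2.1 Comparison

The exponential martingale bound for the arrivals (cf. [1, Proposition 2.1]) shows that, for all $L,\delta>0$, with probability at least $1-Ce^{-r/C}$,
$$\gamma_ir-(c-\rho_i)t-\delta r\le Q_i(t)\le\gamma_ir+\rho_it+\delta r\qquad\text{for all }i\text{ and }t\le Lr.\tag{2.1}$$

**Lemma 2.1 (Monotone coupling).** Let $X,X'$ have unit deactivation rates and adapted activation rates $\lambda_i,\lambda_i'$, and let $X(0)\le X'(0)$. They can be coupled so that $X\le X'$ as long as $\lambda_i\ge\lambda_i'$ on $U$ and $\lambda_i\le\lambda_i'$ on $V$. Extra deactivations are allowed in $V$ for $X$ and in $U$ for $X'$.

*Proof.* Use common deactivation clocks, and at each node a common unit-rate Poisson process on $[0,\infty)^2$. A point $(t,z)$ is an activation attempt if its level $z$ is at most the current rate. If an attempt in $U$ succeeds for $X'$, then it is also made by $X$, and the node is unblocked in $X$. The case of $V$ is symmetric. ∎

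### 2.2 The reduced chain

The *frozen model* has constant activation rates $a_ir^{\beta_i}$, where the $a_i>0$ may differ from node to node. It is reversible for $\pi(x)=a^xr^{-H(x)}$, where $a^x=\prod_{i\in x}a_i$. Let $L_{r,a}$ be its generator when stopped at $v$, and put
$$R_r^s=R^s_r(a)=s(s-r^\sigma L_{r,a})^{-1},\qquad s>0 .$$
Thus $R_r^s(x,\cdot)$ is the law of the stopped chain at an independent exponential time of mean $r^\sigma/s$. In particular, $R^s_r(x,v)=\mathbb E_xe^{-s\tau/r^\sigma}$.

Give weight $a^{x+i}$ to the edge $\{x,x+i\}$ and weight $sa^x$ to the ghost edge of $x$. Choose a minimal tree with probability proportional to the product of its weights. Let $R^s(x,y)$ be the probability that the exit of $x$ is $y$. Whether $R^s(x,y)>0$ does not depend on $s$ or $a$.

**Lemma 2.2 (Tree formula).** $R_r^s\to R^s$ locally uniformly in $a$, together with all derivatives in $a$.

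*Proof.* Give each edge the conductance (weight)$\,\cdot\,r^{-\text{height}}$. The random walk on this network, started at $x$, first enters $v$ through the ghost edge of $y$ with probability $R_r^s(x,y)$.

Choose a spanning tree with probability proportional to the product of its conductances. By Wilson's theorem [11], its path from $x$ to $v$ is distributed as the loop-erasure of this walk. Loop-erasure keeps the last edge. Hence $R_r^s(x,y)$ is a ratio of sums over spanning trees. After cancelling the leading power of $r$, numerator and denominator are polynomials in $(a,s)$ whose coefficients converge. Only minimal trees contribute to the limit. ∎

Call $x\ne v$ *stable* if $\Phi(x,y)\ge H(x)+\sigma$ for $y=v$ and for all $y$ with $H(y)<H(x)$. Stable configurations are maximal independent sets. For stable $x,y$, the relation $\Phi(x,y)<H(x)+\sigma$ forces $H(x)=H(y)$ and is an equivalence relation. Its classes, together with $\{v\}$, are the *wells*. For a function $\varphi$ on configurations and a well $W$, put
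$$\bar\varphi(W)=\sum_{y\in W}a^y\varphi(y)\Big/\sum_{y\in W}a^y .$$

**Proposition 2.3 (Reduced chain).** There are a generator $\Lambda$ on the wells, with $\{v\}$ absorbing, and probability vectors $\alpha(x,\cdot)$, with $\alpha(x,W)=1$ for $x\in W$, such that
$$R^s\varphi(x)=\sum_W\alpha(x,W)\,\big[s(s-\Lambda)^{-1}\bar\varphi\big](W).\tag{2.2}$$
Both are smooth in $a$, and $\alpha(u,\{v\})=0$. If $\Gamma\le1$, the reduced chain is almost surely absorbed from every well. If $\Gamma>1$, then $R^s(u,v)=0$.

For a vector $q$ of positive numbers, put $a_i(q)=B_iq_i^{\beta_i}$, and write $\Lambda(q)$ for $\Lambda$ at $a=a(q)$. The *outer nodes* of a configuration $x$ are those in $(U\cap x)\cup(V\setminus x)$.

**Proposition 2.4 (Structure of the reduced chain).**

(i) $\mathcal R\cup\{v\}$ is a union of wells, carries $\alpha(u,\cdot)$, and cannot be left under any $\Lambda(q)$. If $x\in\mathcal R$ and $y\le x$, then $H(y)\ge H(x)$.

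(ii) If $\sigma=1$, then $\Lambda(zq)=z^{-1}\Lambda(q)$ for all $z>0$.

(iii) Assume (A2) and let $x\in\mathcal R$. Then $\{x\}$ is a well, and all jumps from $x$ go upwards. Their rates depend only on the $q_i$ at outer nodes of $x$. The total jump rate is non-decreasing in $q_w$ for each $w\in V$.

(iv) Let $\Gamma\le1$, let the exponents be non-resonant, and let $a$ be constant on each side. Then $\alpha$ does not depend on $a$, and $\Lambda=a_V^ka_U^{-l}\Lambda_1$, where $\Lambda_1$ is the generator for $a\equiv1$.

Both propositions are proved in Appendix A.

## 3. Coupling the queues to the reduced chain

### 3.1 Before the queues empty

Let $\Gamma\ge1$. Define a piecewise deterministic process $(W(t),q(t))$ as follows. Initially $q(0)=\gamma$, and $W(0)$ has law $\alpha(u,\cdot)$ at $a=a(\gamma)$. The well $W(t)$ jumps with generator $\Lambda(q(t))$, and
$$\dot q_i=b_i(W,q):=\mathbf 1\{W\ne\{v\}\}\,\big(\rho_i-c\,\bar x_i(W)\big),$$
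with the average taken at $a=a(q)$. Let $\zeta$ be the absorption time.

Assume (A1) and fix $T<t_U$. Then $q(t)$, $t\le T$, stays in a deterministic compact box $\mathcal K$ in the open positive orthant. Indeed, $\dot q_i\ge\rho_i-c$, and if $\mathcal R=\{u\}$, the queues in $V$ never decrease.

Put $Z_r(t)=\big(X(rt\wedge\tau),Q(rt\wedge\tau)/r\big)$.

**Proposition 3.1 (Averaging).** Let $\Gamma\geq1$, assume (A1), and let $T<t_U$. If $F(t,x,q)$ is smooth in $(t,q)$ and bounded together with each of its derivatives, then
$$\mathbb E\int_0^TF(t,Z_r(t))\,dt\to\mathbb E\int_0^T\bar F(t,W(t),q(t))\,dt.\tag{3.1}$$
In particular, $\mathbb P(\tau\le tr)\to\mathbb P(\zeta\le t)$ for $t<t_U$.

*Proof.* **Step 1: truncation.** Take a smooth $\chi:\mathbb R\to(0,\infty)$ that is constant near $\pm\infty$ and acts as the identity on the coordinates of a box $\mathcal K'$ containing $\mathcal K$ in its interior. Modify the model by using the rates $g_i(r\chi(Q_i/r))$ and letting queues become negative without forced deactivation. Redefine $a_i(q)=B_i\chi(q_i)^{\beta_i}$. The limit process is unchanged on $[0,T]$, and the rates are $(1+o(1))a_i(q)r^{\beta_i}$ uniformly in $q$. We first prove (3.1) for this modified model.

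On functions with bounded second derivatives, the space-time generator of $Z_r$ is
$$\partial_tf+Df+rL^qf+O(1/r),\qquad Df=\mathbf 1\{x\ne v\}\sum_i(\rho_i-cx_i)\,\partial_{q_i}f .$$
Here $L^q$ is the stopped generator with the actual activation rates.

**Step 2: the test function.** Let $h(t,W,q)$ be the expected value of $\int_t^T\bar F$ for the limit process started from $(W,q)$ at time $t$. It solves
$$\partial_th+b\cdot\nabla h+\Lambda h=-\bar F,\qquad h(T,\cdot)=0 .$$
The coefficients are smooth with bounded derivatives, so the same holds for $h$. Put
$$\hat h(t,x,q)=\sum_W\alpha(x,W)h(t,W,q),\qquad\varphi=F+\hat h+\partial_t\hat h+D\hat h .$$
Since $\hat h=h(W)$ on the well $W$, we have $\bar\varphi=h-\Lambda h$. Hence (2.2) gives $R^1\varphi=\hat h$.

Write $\varphi=\varphi_1-\varphi_2$, where $\varphi_2=C(|x\cap V|-|x\cap U|)$. For large $C$, both functions are increasing in $x$. Fix $\delta>0$. Obtain $a^\pm(q)$ from $a(q)$ by multiplying by $e^{\pm\delta}$ on $V$ and by $e^{\mp\delta}$ on $U$. Define
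$$f_1=R_r^1(a^-(q))\varphi_1,\qquad f_2=R^1_r(a^+(q))\varphi_2,\qquad f=f_1-f_2 .$$
By Lemma 2.1, $f_1$ and $f_2$ are increasing in $x$. For large $r$, the actual rates lie between the two sets of frozen rates. Therefore
$$rL^qf\ \ge\ rL_{r,a^-}f_1-rL_{r,a^+}f_2\ =\ f-\varphi .$$

**Step 3: convergence.** By Lemma 2.2, $f$ has bounded second derivatives, and $f=\hat h+O(\delta)+o(1)$ in $C^1$. The generator applied to $f$ is thus at least $-F-O(\delta)-o(1)$. Dynkin's formula and $\hat h(T,\cdot)=0$ give
$$\mathbb E\int_0^TF(t,Z_r(t))\,dt\ge\hat h(0,u,\gamma)-O(\delta)-o(1).$$
Let $\delta\downarrow0$ and repeat the argument for $-F$. This proves (3.1) for the modified model.

**Step 4: removing the truncation.** Applying (3.1) to functions of $q$ shows that the time spent outside any fixed neighborhood of $\mathcal K$ tends to zero in probability. By the law of large numbers for the arrivals, the rescaled queues are uniformly close to a path whose coordinates are $c$-Lipschitz. So with high probability they do not leave $\mathcal K'$ before $T$, and the two models coincide.

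For the last assertion, take $F$ to be a function of $t$ times $\mathbf 1\{x=v\}$. Distribution functions are monotone, and that of $\zeta$ is continuous on $[0,t_U)$. ∎

We will also use (3.1) in the following form. If $\theta$ is independent and uniform on a compact subinterval of $(0,t_U)$, then $(\theta,Z_r(\theta))$ converges in law to $(\theta,Y,q(\theta))$, where $Y\in W(\theta)$.

### 3.2 Near empty queues

A class $J\subseteq U$ is *blocked* if it has an active neighbor. Given $K$, it is *heavy* if it is not blocked and $\max_{i\in J}Q_i>2K^2$. For a stopping time $T$, let $\mathsf H_J(T)$ and $\mathsf B_J(T)$ be the expected times in $[0,T]$ during which $J$ is heavy and blocked, respectively.

**Proposition 3.2 (Drift bounds).** For every $\varepsilon>0$ there are $K$ and $C_\varepsilon$ such that, for every initial state and every bounded stopping time $T\le\tau$,
$$(c-\rho_U)\mathsf H_J(T)\le\max_{i\in J}Q_i(0)+\rho_U\mathsf B_J(T)+\varepsilon\,\mathbb ET+C_\varepsilon,\tag{3.2}$$
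$$\mathbb ET\le\sum_J\mathsf H_J(T)+\varepsilon\,\mathbb ET+C_\varepsilon.\tag{3.3}$$

The proof is in Appendix B. Since $\mathsf H_J+\mathsf B_J\le\mathbb ET$, (3.2) gives
$$c\,\mathsf H_J(T)\le\max_{i\in J}Q_i(0)+(\rho_U+\varepsilon)\mathbb ET+C_\varepsilon.\tag{3.4}$$
If $\kappa\rho_U<c$, insert this into (3.3), with $\varepsilon$ small and $T=\tau\wedge t$, and let $t\to\infty$. For every initial state we obtain
$$\mathbb E\tau\le C\big(1+\max_{i\in U}Q_i(0)\big).\tag{3.5}$$

## 4. Transition times

Sections 4.1–4.4 prove Theorem 1.5. Section 4.5 derives the explicit laws, and Section 4.6 gives the counterexample.

### 4.1 Subcritical regime

Let $\Gamma<1$ and $\delta>0$. By (2.1) there is $\delta'>0$ such that, outside an exponentially unlikely event, the rates on $[0,\delta'r]$ are within a factor $e^{\pm\delta}$ of $a_i(\gamma)r^{\beta_i}$. Lemma 2.1 sandwiches $\tau\wedge\delta'r$ between the corresponding times for two frozen models.

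By Lemma 2.2 and Proposition 2.3, a frozen transition time divided by $r^\Gamma$ converges to the absorption time of the reduced chain. This time lies in $(0,\infty)$, and its law is continuous in $a$. Since $r^\Gamma=o(r)$, letting $\delta\downarrow0$ proves (I). The limit is the absorption time for $\Lambda(\gamma)$. ∎

### 4.2 Critical regime

Let $\Gamma\ge1$ and assume (A1), (A2). By Proposition 2.4(iii), $W(t)$ only moves upwards. An outer node of the current configuration has therefore been active throughout if it is in $U$, and inactive throughout if it is in $V$. Hence
$$q_i(t)=q_i^*(t)\quad\text{for every outer node }i\text{ of }W(t),\qquad t<\zeta\wedge t_U.\tag{4.1}$$
Only these coordinates affect the jump rates. So $W$ is itself a Markov chain, with generator $\Lambda(q^*(t))$.

Now let $\Gamma=1$. Let $e_x(q_U,q_V)$ be the total jump rate from $x\in\mathcal R$ when the queues are constant on each side. It is positive by Proposition 2.3. Proposition 2.4(ii) and (iii) give
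$$e_x(q_U^*(t),q_V^*(t))=\frac{e_x(1,q_V^*(t)/q_U^*(t))}{q_U^*(t)}\ge\frac{e_x(1,\gamma_V/\gamma_U)}{(c-\rho_U)(t_U-t)} .$$
This is not integrable at $t_U$, so every state entered is left before $t_U$. There are only finitely many upward jumps, hence $\zeta<t_U$ almost surely. Also $\zeta>0$, because $\alpha(u,\{v\})=0$. Proposition 3.1 now proves (II). ∎

### 4.3 Supercritical regime

**Lower bound.** Let $t<t_U$. By (2.1), with high probability the rates on $[0,tr]$ are at least $r^{\beta_U}/C$ in $U$ and at most $Cr^{\beta_V}$ in $V$, and no queue in $U$ empties. On this event Lemma 2.1 gives $\tau\wedge tr\geq\tau'\wedge tr$ for a frozen transition time $\tau'$. Since $\mathbb Ee^{-\tau'/r}\to R^1(u,v)=0$, we get $\mathbb P(\tau\le tr)\to0$.

**Upper bound.** Let $\theta$ be uniform on $[t_U-2\eta,t_U-\eta]$, with $\eta$ small. By Proposition 3.1, (4.1) and (A1), there is $d>0$, independent of $\eta$, such that with high probability
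$$X(r\theta)=x\in\mathcal R,\qquad \max_{U\cap x}Q_i(r\theta)\le3c\eta r,\qquad\min_VQ_w(r\theta)\ge dr,\qquad\max_UQ_i(r\theta)\le r/d .$$
Restart the process from such a state, and fix $0<\varepsilon_0<d/(2c)$. Let $T$ be the minimum of the remaining transition time, $\varepsilon_0r$, and the first time a queue in $U$ exceeds $2r/d+dr$. With high probability the last time exceeds $\varepsilon_0r$.

Before $T$, no queue in $V$ empties, and the rates are at least $r^{\beta_V}/C$ in $V$ and at most $Cr^{\beta_U}$ in $U$. We claim that
$$\mathbb ET\le C\eta r+o(r),\tag{4.2}$$
with $C$ independent of $\eta$. Markov's inequality then gives $\limsup\mathbb P(\tau>(t_U+\varepsilon_0)r)\le C\eta/\varepsilon_0$ for the original process. Letting $\eta\downarrow0$ proves (III).

Since $x$ is a maximal independent set, each class is either blocked by $x$ or contained in $x$.

*Classes blocked by $x$.* Consider the frozen model on the subgraph induced by $(V\cap x)\cup(U\setminus x)$, with rates $r^{\beta_V}/C$ and $Cr^{\beta_U}$, started from its greatest configuration. The coupling of Lemma 2.1 keeps it below the restriction of $X$ until $T$, because the deleted nodes can only block nodes of $U$ in this subgraph.

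Its configurations correspond to the $y\le x$. Since $x$ is locked, its stationary law gives mass $1-o(1)$ to the greatest configuration. By monotonicity, the chain is in that configuration at every fixed time with at least this probability. Hence $\mathsf H_J(T)=o(r)$ for these classes.

*Classes contained in $x$, when $\kappa\rho_U<c$.* Inequality (3.4) gives
$$\mathsf H_J(T)\le3\eta r+c^{-1}(\rho_U+\varepsilon)\mathbb ET+C_\varepsilon .$$
Inserting this into (3.3) with small $\varepsilon$ proves (4.2).

*Classes contained in $x$, when $\beta_V>\beta_U+1$.* Let $T_J$ be the first time $J$ is blocked, say by $w$. By (3.2),
$$(c-\rho_U)\mathsf H_J(T\wedge T_J)\le3c\eta r+\varepsilon\mathbb ET+C_\varepsilon .$$
Between $T_J$ and $T$, the node $w$ deactivates $O(r)$ times in expectation. Each time, a neighbor activates before $w$ does with probability $O(r^{\beta_U-\beta_V})$. So with probability $1-o(1)$ this never happens. Until it happens, the expected inactive time of $w$ is $O(r^{1-\beta_V})$. Thus $\mathsf H_J(T)=\mathsf H_J(T\wedge T_J)+o(r)$, and (3.3) again gives (4.2). ∎

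### 4.4 Means

Let $\kappa\rho_U<c$. The Markov property, (3.5) and the Cauchy–Schwarz inequality give, for each $L>0$,
$$\mathbb E[\tau;\tau>Lr]\le C_L\,r\,\mathbb P(\tau>Lr)^{1/2}.\tag{4.3}$$
In (II) and (III), take $L=2t_U$. The right side is $o(r)$, so the means converge.

In (I), the frozen model hits $v$ within time $Cr^\Gamma$ with probability at least $1/2$, from $u$ and hence, by monotonicity, from every configuration. Its transition time therefore has a uniform exponential tail on scale $r^\Gamma$. By Section 4.1, $(\tau\wedge\delta'r)/r^\Gamma$ is uniformly integrable, and $\mathbb P(\tau>\delta'r)$ decays faster than any power of $r$. Now use (4.3) with $L=\delta'$.

Finally, let $\Gamma\ge1$ without (A1), (A2). The upper bound $\mathbb E\tau\le Cr$ is (3.5). The lower bound follows from the comparison at the start of Section 4.3 and $\alpha(u,\{v\})=0$. ∎

### 4.5 Explicit laws

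*Proof of Theorem 1.6.* The right side of (1.1) is $R^s(u,v)$ at $a\equiv1$, so $\xi$ is the absorption time for $\Lambda_1$. By Proposition 2.4(iv), $\Lambda(q^*(t))=\psi(t)\Lambda_1$, and the initial law is unchanged. Apply Section 4.1 when $\Gamma<1$. When $\Gamma=1$, non-resonance gives (A2) by Appendix A.3, and Section 4.2 applies. ∎

*Proof of Corollary 1.7 and the last part of Proposition 1.4.* The nonempty subsets of $U$ are connected to each other by edges of height at most $-2\beta_U$. The same holds for $V$ with $-2\beta_V$. Every ordinary path between these two families passes through $\varnothing$, using edges of heights $-\beta_U$ and $-\beta_V$. This gives the formula for $\Gamma$.

The only stable configuration is $u$, so $\mathcal R=\{u\}$, and (A1), (A2) hold. Also $\kappa=1$, so Theorem 1.5 applies in full.

For $\Gamma\le1$, a minimal tree connects each family internally and contains no ghost edge other than that of $u$ (see Appendix A.1). Contracting the families leaves a triangle on $u,\varnothing,v$, with conductances $m\lambda_U$, $n\lambda_V$ and $sr^{-\Gamma}\lambda_U^m$. At $a=a(q^*(t))$ we get
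$$R^s(u,v)=\lim_{r\to\infty}\frac{mn\lambda_U\lambda_V}{mn\lambda_U\lambda_V+sr^{-\Gamma}\lambda_U^m(m\lambda_U+n\lambda_V)}=\frac{\nu(t)}{\nu(t)+s}.$$
So the only jump rate of the reduced chain is $\nu(t)$. ∎

### 4.6 The counterexample

*Proof of Theorem 1.8.* Let $U=\{1,\dots,5\}$ and $V=\{w,w'\}$. Join $w$ to $1$ and $2$, and join $w'$ to all of $U$. The maximal independent sets are $u$, $v$ and $x=\{w,3,4,5\}$. We have
$$H(u)=H(x)=-5,\quad H(v)=-4,\quad\Phi(u,x)=-4,\quad\Phi(u,v)=\Phi(x,v)=-3 .$$
Hence $\Gamma=2$, and the wells are $\{u\},\{x\},\{v\}$.

The ghost edges of $u$ and $x$ have height $-4$, as does the highest edge on an optimal path between $u$ and $x$. Some minimal tree therefore makes $x$ the exit of $u$, and another makes $u$ the exit of $x$. So $\Lambda(u,x)>0$ and $\Lambda(x,u)>0$.

Fix $0<t_0<t_U/2$. With positive probability, the limit process spends at least time $t_0/2$ in $x$ before $t_0$, and is in $u$ throughout $[t_0,2t_0]$. Let $\theta$ be uniform on that interval. By Proposition 3.1, with probability bounded away from zero, $\tau>r\theta$, $X(r\theta)=u$, and
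$$Q_1(r\theta),\,Q_2(r\theta)\ge r\big(q_U^*(\theta)+ct_0/3\big).$$
Choose $\varepsilon$ with $(c-\rho_U)\varepsilon=ct_0/12$. By the law of large numbers, with high probability both queues then stay above $rct_0/6$ until time $(t_U+\varepsilon)r$.

No node of $V$ can activate until $1$ and $2$ are simultaneously inactive. Excursions from the state where both are active begin at rate 2, and each makes both inactive with probability $O(1/r)$. With probability bounded away from zero, none does so during a time of order $r$. ∎

## Appendix A. Minimal trees

We use three standard facts about minimum spanning trees.

- Each tree path minimizes the maximal height among paths with the same endpoints.
- An edge lies in some minimal tree if and only if no path of strictly lower edges joins its endpoints.
- All minimal trees have the same multiset of heights.

### A.1 Proof of Proposition 2.3

By the second fact, the ghost edge of $x$ lies in some minimal tree if and only if $x$ is stable. Hence $R^s(x,\cdot)$ is carried by the wells.

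Let $y,y'$ lie in a well $W\ne\{v\}$. The tree path between them has heights below $H(y)+\sigma$, so by stability it avoids $v$. Thus they have the same exit, and $R^s(y,\cdot)=R^s(y',\cdot)$.

Replacing the ghost edge of $y$ by that of $y'$ is a bijection between the minimal trees containing these edges. It multiplies the weight by $a^{y'}/a^y$. So $R^s(x,y)/a^y$ is constant over $y\in W$.

Define $K^s(W,W')=R^s(y,W')$ for $y\in W$. The resolvent identity
$$sR^{s'}-s'R^s=(s-s')R^sR^{s'}\tag{A.1}$$
passes to the limit from $R_r^s$, and descends to $K^s$.

We next show that $K^s\to I$ as $s\to\infty$. In this limit only minimal trees with the largest number of ghost edges count. Suppose such a tree contains no ghost edge of $W$, and let $y\in W$. The tree path from $y$ to $v$ has maximal height exactly $H(y)+\sigma$. If an ordinary edge attains this height, exchanging it for the ghost edge of $y$ increases the number of ghost edges. Otherwise only the final ghost edge attains it, and that edge belongs to $W$. Both are contradictions.

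Thus $K^s$ is invertible for large $s$, and by (A.1) for all $s$. Moreover, (A.1) shows that $\Lambda=s(I-(K^s)^{-1})$ is independent of $s$. It is smooth in $a$, and it is a generator because $\Lambda=\lim_{s\to\infty}s(K^s-I)$.

Put $\alpha(x,W)=\lim_{s\to\infty}R^s(x,W)$. This is a ratio of tree sums with positive denominator, so it is smooth in $a$. Dividing (A.1) by $s$ and letting $s\to\infty$ gives (2.2).

Let $x^*$ attain the maximum defining $\Gamma$. If $H(y)<H(x^*)$, then $\Phi(y,v)<\Phi(x^*,v)$, so $\Phi(x^*,y)\ge\Phi(x^*,v)$. Hence $x^*$ is stable. Lemma 2.1 gives $R^s(u,v)\le R^s(x^*,v)$, and so $\alpha(u,\{v\})=0$.

If $\Gamma>1$, the ghost edge of $x^*$ is lower than the highest edge of every ordinary path from $x^*$ to $v$. Hence $R^s(x^*,v)=0$, and $R^s(u,v)=0$.

If $\Gamma\le1$, a minimum spanning tree of the ordinary graph remains minimal after adding the ghost edges, by the definition of $\Gamma$. Trees without ghost edges dominate as $s\downarrow0$, so $R^s(x,v)\to1$ for every $x$. ∎

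### A.2 Proof of Proposition 2.4

**(i)** The set $\mathcal R\setminus\{v\}$ is the support of $R^s(u,\cdot)$ outside $v$. The first assertions therefore follow from (2.2), since this support does not depend on $a$.

The last assertion uses the monotonicity of densities familiar from Peres and Winkler [13]. Let $\tilde R$ be the analogue of $R_r^s$ for the chain that is not stopped. For $y\le x\ne v$, reversibility and Lemma 2.1 give
$$R_r^s(u,x)\le\tilde R(u,x)=\frac{\pi(x)}{\pi(u)}\tilde R(x,u)\le\frac{\pi(x)}{\pi(u)}\tilde R(y,u)=\frac{\pi(x)}{\pi(y)}\tilde R(u,y)\le\frac{\pi(x)}{\pi(y)} .$$
The right side tends to zero if $H(y)<H(x)$.

**(ii)** Replacing $(q,s)$ by $(zq,s/z)$ multiplies each edge weight by $z^{-\text{height}}$. This leaves the law of the minimal tree unchanged. Since $K^s=s(s-\Lambda)^{-1}$, the claim follows.

**(iii)** The configurations form a lattice. The join $y\vee x$ intersects the $U$-parts and unites the $V$-parts, and the meet does the opposite. Thus
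$$H(y\vee x)=H(y)+H(x)-H(y\wedge x).$$
Let $\mathcal U=\{y:y\ge x\}$. Since $x$ is locked, $H(y\vee x)<H(y)$ for $y\notin\mathcal U$.

The map $y\mapsto y\vee x$ collapses ordinary edges that change a non-outer node. It maps every other ordinary edge to an ordinary edge, and each ghost edge to a ghost edge or to the point $v$. An edge with an endpoint outside $\mathcal U$ is thus collapsed or made strictly lower.

Suppose a path in a minimal tree left $\mathcal U$ and returned. The image of this excursion would join the same endpoints with smaller maximal height, which is impossible. So the tree restricts to a spanning tree of the subgraph on $\mathcal U$.

Any other spanning tree of that subgraph can be substituted for the restriction. The restriction therefore has the law of the weighted minimal tree of the subgraph. Apart from the common factor $a^{x\cap V}$, the weights there involve only outer nodes. Hence $R^s(x,\cdot)$ is carried by $\mathcal U$ and depends only on the outer $a_i$.

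If $x'$ is in the well of $x$, then $R^s(x,x')>0$ and $R^s(x',x)>0$. As both are locked, $x'\ge x\ge x'$. The formula $\Lambda=\lim s(K^s-I)$ now gives the claims about the jump rates. The total rate equals $\lim_{s\to\infty}sR^s(x,\{y:y\not\le x\})$. This set is increasing, so monotonicity in $q_w$ follows from Lemma 2.1.

**(iv)** Put $s'=sa_U^la_V^{-k}$. Every ordinary edge has weight $a_U^ja_V^{j'}$ and height $-(j\beta_U+j'\beta_V)$ for some integers $j,j'$. The same holds for each ghost edge after removing a factor $s'$, with $j=|x\cap U|-l$ and $j'=|x\cap V|+k$.

The values of $j$ differ by at most $2|U|$, and those of $j'$ by at most $2|V|$. By non-resonance, the height determines $(j,j')$. By the third standard fact, the weight of a minimal tree $\mathfrak t$ is a common constant times $(s')^{\operatorname{gh}(\mathfrak t)}$. So $R^s$ at $a$ equals $R^{s'}$ at $a\equiv1$, which proves the claim. ∎

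### A.3 Proof of Proposition 1.4

Complete bipartite graphs were treated in Section 4.5. For non-resonant exponents, $y<x$ implies $H(y)\ne H(x)$, so (A2) follows from Proposition 2.4(i).

Let $\beta_V>\beta_U+1$ and $x\in\mathcal R$. Take a minimal tree whose path $P$ from $u$ to $v$ ends with the ghost edge of $x$.

First, once all neighbors of a node $w\in V$ are inactive along $P$, they remain so. Otherwise, consider the first step $z\to z+i$ that activates one of them. Its height is $H(z)-\beta_U$. The route from $z$ to $v$ through $z+w$ has maximal height at most $H(z)-\beta_V+1$, which is smaller. This contradicts minimality. Since $x$ is a maximal independent set, every node of $V$ activated along $P$ belongs to $x$.

Suppose $x$ is not locked. By Proposition 2.4(i), some $y<x$ has $H(y)=H(x)$ and minimizes $H$ below $x$. Put $A=y\cap V$, and let $N(\cdot)$ denote the neighborhood. Then $y\cap U=U\setminus N(A)$ and $A\subsetneq x\cap V$.

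Let $w$ be the first node outside $A$ that is activated in $V$ along $P$. Put $D=N(w)\setminus N(A)$. If $D\ne\varnothing$, then before $w$ activates, some step from a configuration $z$ removes the only active node of $D$. This step has height $H(z)$, and $z\cap V\subseteq A$.

From $z$ one could instead activate the rest of $D$, along lower edges, and then take a ghost edge of height $H(z)-(|D|-1)\beta_U+1$. Minimality forces $(|D|-1)\beta_U\le1$. In all cases, therefore, $|D|\beta_U<\beta_V$. But then $(y\setminus D)+w\le x$ has lower energy than $x$, contradicting Proposition 2.4(i). ∎

## Appendix B. The drift bounds

### B.1 Proof of (3.2)

Let
$$\Psi(Q)=K\log\Big(1+\sum_{i\in J}e^{(Q_i-K^2)/K}\Big),\qquad p_i=\partial_i\Psi,\qquad p=\sum_{i\in J}p_i\le1 .$$
Then $0\le\Psi\le\max_JQ_i+K\log(1+|J|)$ and $\partial_i^2\Psi\le1/K$. The generator applied to $\Psi$ is at most $\rho_U+C/K$ when $J$ is blocked. Otherwise it is at most
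$$-(c-\rho_U)p+c\sum_{i\in J}p_i(1-X_i)+C/K .$$
If $J$ is heavy, then $p\ge1-e^{-K}$. Distinguishing whether $Q_i\le K^2/2$, we also have
$$p_i(1-X_i)\le e^{-K/2}+(1-X_i)\frac{g_U(Q_i)}{g_U(K^2/2)} .$$

The expected integral of $(1-X_i)g_U(Q_i)$ over the unblocked times before $T$ is the expected number of activations of $i$. It is at most $2+C\,\mathbb ET$. Indeed, activations and deactivations alternate, and each deactivation after the first requires a clock ring or a new arrival. Dynkin's formula with $K$ large now gives (3.2). ∎

### B.2 Proof of (3.3)

Fix $\delta>0$. For $w\in V$, the quantity $Q_w\wedge\delta$ starts at most at $\delta$ and increases by at most $\delta$ per arrival. It decreases at speed $c$ while $w$ is active with $Q_w<\delta$. So the expected time before $T$ during which some active node of $V$ has queue below $\delta$ is at most $C\delta(1+\mathbb ET)$. Choose $\delta$ with $C\delta\le\varepsilon$.

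Call a state *good* if no class is heavy and every active node of $V$ has queue at least $\delta$. It remains to bound the expected time spent in good states before $\tau$ by a constant.

Put $t_0=\delta/(2c)$, and choose $z>\delta$ with $g_V(z-\delta)>0$. In the construction of Lemma 2.1, the following event on $[0,t_0]$ has a fixed probability $p_0>0$:

- In $U$ there is no arrival and no activation point of level at most $g_U(2K^2)$.
- No deactivation clock in $V$ rings.
- By time $t_0/2$, every deactivation clock in $U$ has rung, and every node of $V$ has received a packet of size at least $z$.
- During $(t_0/2,t_0)$, every node of $V$ has an activation point of level at most $g_V(z-\delta)$.

Starting from a good state, on this event the initially active nodes of $V$ stay active, so blocked classes stay blocked. No other node of $U$ can activate, and all of $U$ is inactive from time $t_0/2$ on. All of $V$ is then active by time $t_0$.

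Applying this at successive visits to good states, spaced at least $t_0$ apart, bounds the expected good time before $\tau$ by $t_0/p_0$. ∎
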